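\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\nilp}{nilp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\J}{\mathsf j}

\title[Reducible Lagrangian fibers and monodromy]{Reducible Lagrangian fibers and the monodromy of a degeneration of irreducible symplectic manifolds}
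\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagai conjectured that, in a degeneration of irreducible symplectic $2n$-folds, the unipotency index of the monodromy on $H^{2k}$ is $k$ times the index on $H^2$. We prove this when some deformation has a Lagrangian fibration with suitable reducible fibers in a single codimension between $(n-1)/3$ and $(2n+4)/3$. For $b_2\geq 6$, one extremal contraction with a stratum in this range is enough. Other codimensions give a proportional improvement of the known upper bound. With no hypothesis on the deformation type, we lower that bound by one in the degrees close to $n+1$ when $n\geq17$.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a degeneration of irreducible symplectic $2n$-folds with unipotent monodromy. Let $N_d$ be the logarithm of the monodromy on the $d$-th cohomology, and let $\nilp(N_d)$ be the largest $i$ with $N_d^i\neq0$. For good degenerations, Nagai \cite{Na} proved that $\nilp(N_{2k})$ belongs to $\{0,k,k+1,\dots,2k\}$ for $k\leq n$. He conjectured that in general
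\[
 \nilp(N_{2k})=k\cdot\nilp(N_2)\qquad(k\leq n).
\]

Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} and Soldatenkov \cite{So} removed the goodness assumption and reduced the conjecture to degenerations of \emph{type II}, that is, to the case $\nilp(N_2)=1$. Green, Kim, Laza and Robles \cite{GKLR} translated this case into an inequality for the highest weights of the Looijenga--Lunts--Verbitsky algebra. They verified it in dimension at most eight, and for the four known deformation types by computing the whole cohomology as a representation. After work of Harder \cite{Ha} on good degenerations, Huybrechts and Mauri \cite{HM} settled the degrees $2n$ and $2n-2$. The general estimate for type II obtained in \cite{KLSV,HM} is
\begin{equation}\label{old}
 \nilp(N_d)\leq\min\{d-2,\ n-1\}\qquad(3\leq d<2n).
\end{equation}
Around $d=n$ this is about twice the conjectured value.

The estimate \eqref{old} uses only the outer edge of the Hodge diamond. In this article we bring in a geometric datum: a subvariety $W$ of codimension $r$ which a Lagrangian fibration maps to a subvariety of codimension $r$. We call $W$ \emph{essential} if one intersection number on it does not vanish (Definition \ref{essential}). The fibration need not have anything to do with the degeneration, and it may live on any manifold of the same deformation type. Here is the main result.

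\begin{theorem*}[Theorem \ref{main}]
Suppose that some deformation of a smooth fiber has an essential vertical subvariety of codimension $r$, and put $s=\min\{r,n+1-r\}$. If the degeneration is of type II, then
\[
 \nilp(N_d)\leq\max\bigl\{\lfloor d/2\rfloor,\ \min\{d-2s,\ n-s\}\bigr\}\qquad(d\leq2n).
\]
For degenerations of any type, $\nilp(N_{2k})=k\cdot\nilp(N_2)$ holds when $k\leq2s$ or $k\geq n-s$. It holds for all $k\leq n$ if
\[
 \frac{n-1}3\leq r\leq\frac{2n+4}3 .
\]
\end{theorem*}

The case $s=1$ is \eqref{old}. By the recently proved SYZ conjecture \cite{EM,OA}, the hypothesis can be checked without any fibration.

\begin{corollary*}[See Corollary \ref{contr}]
Assume $b_2\geq6$. Suppose that some projective deformation has a birational contraction of relative Picard number one which maps a subvariety of codimension $r$ onto one of codimension $2r$, where $(n-1)/3\leq r\leq(2n+4)/3$. Then Nagai's conjecture holds for every degeneration of this deformation type.
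\end{corollary*}

These statements fall short of the full conjecture. We do not prove that every deformation type has such a subvariety, and the method needs $b_2\geq6$, while type II requires only $b_2\geq5$. By a different argument we obtain a smaller gain that needs no hypothesis.

\begin{theorem*}[Theorem \ref{uncond}]
Put $e=|d-n-1|$ and assume $8(e+1)(e+2)<n$. Then every degeneration of type II satisfies $\nilp(N_d)\leq\min\{d-3,\ n-2\}$.
\end{theorem*}

The idea of the main theorem is the following. A suitable power of the class of the fibration is represented by a cycle disjoint from $W$, so the cup product of the two classes vanishes. This use of supports is familiar from Voisin's work on Lagrangian fibrations \cite{Vo}. Disjointness gives more, because the $\mathfrak{sl}_2$ attached to the symplectic form already acts on the sheaf of differential forms (\cite{Fu}; see \cite{SY,Sch} for its use on Lagrangian fibrations). We may therefore conjugate \emph{one} of the two multiplication operators by this action, and the product still vanishes. The resulting relation involves four coordinates of the weights. The extra coordinate is the reason why a single $r$ in a wide range suffices.

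\paragraph{{\it Plan of the article}}
Section 1 fixes the notation and defines essential vertical subvarieties. In \S2 we construct them on Hilbert schemes and from birational contractions. In \S3 we derive the restriction they put on the highest weights. In \S4 we prove an unconditional restriction by a Hodge index argument for tensor bundles. The last section applies both to the monodromy.

\section{Definitions and notations}

Cohomology has complex coefficients unless otherwise indicated.

\subsection*{The Looijenga--Lunts--Verbitsky algebra}

Let $X$ be an irreducible symplectic K\"ahler manifold of dimension $2n$, with symplectic form $\sigma$ and Beauville--Bogomolov form $q$. We write $L_w$ for the cup product with a class $w$. The following facts are due to Looijenga--Lunts and Verbitsky \cite{LL,V1}; see also \cite[\S2]{GKLR}.

The Lefschetz operators of $H^2(X)$ and their duals generate a Lie algebra $\g\cong\mathfrak{so}(b_2+2)$ acting on $H^*(X)$. This representation is a deformation invariant. The degree zero part of $\g$ is spanned by the degree operator and a subalgebra $\bar\g$, which restricts isomorphically onto $\mathfrak{so}(H^2(X),q)$. The algebra $\bar\g$ acts by derivations, kills $H^{4n}(X)$, and contains the grading operator of the Hodge decomposition. For $k\leq n$ the map $\Sym^kH^2(X)\to H^{2k}(X)$ is injective.

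Choose isotropic vectors $v_i,v_i'\in H^2(X)$, $1\leq i\leq\lfloor b_2/2\rfloor$, spanning mutually orthogonal hyperbolic planes. Let $D_i\in\bar\g$ act by $1$ on $v_i$, by $-1$ on $v_i'$, and by $0$ on their orthogonal complement. A simultaneous eigenvector in $H^d(X)$ has a \emph{weight}
\[
 \lambda=(\lambda_0,\lambda_1,\dots)=\sum\lambda_i\varepsilon_i,
\]
where $\lambda_0=d/2-n$ and $\lambda_i$ is the eigenvalue of $D_i$. The operators $L_{v_i}$ and $L_{v_i'}$ are root vectors for $\varepsilon_0+\varepsilon_i$ and $\varepsilon_0-\varepsilon_i$. The set of weights of a $\g$-module is stable under permutations of the coordinates and under even numbers of sign changes.

For an irreducible summand $V_\mu\subset H^*(X)$ we denote by $\mu_0\geq\mu_1\geq\cdots$ the absolute values of the coordinates of its highest weight. They are all integers or all half-integers. If $\lambda$ is a weight of $V_\mu$ and $i_1,\dots,i_k$ are distinct, then
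\begin{equation}\label{hull}
 |\lambda_{i_1}|+\dots+|\lambda_{i_k}|\leq\mu_0+\dots+\mu_{k-1}.
\end{equation}
The subalgebra generated by $H^2(X)$ is the summand with $\mu=(n,0,\dots,0)$. All the other summands satisfy
\begin{equation}\label{edge}
 \mu_0+\mu_1\leq n-1
\end{equation}
by \cite[Proposition 2.34]{GKLR}.

\subsection*{Operators defined on forms}

Suppose now that $(v_1,v_1')=(\sigma,\bar\sigma)$. Then a vector of weight $\lambda$ has Hodge type $(n+\lambda_0+\lambda_1,\ n+\lambda_0-\lambda_1)$.

Let $\Lambda$ be the contraction with the bivector dual to $\sigma$, normalized so that $[L_\sigma,\Lambda]=p-n$ on $\Omega_X^p$. This gives an $\mathcal O_X$-linear action of $\mathfrak{sl}_2$ on $\bigoplus_p\Omega_X^p$. On cohomology $p-n=\lambda_0+\lambda_1$. Since the last member of an $\mathfrak{sl}_2$-triple is determined by the first two, this $\mathfrak{sl}_2$ is the root subalgebra of $\g$ for $\varepsilon_0+\varepsilon_1$. Hence the bundle automorphism
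\[
 \rho=\exp(L_\sigma)\exp(-\Lambda)\exp(L_\sigma)
\]
of $\bigoplus_p\Omega^p_X$ acts on the weights as the reflection in $\varepsilon_0+\varepsilon_1$.

For $\beta\in H^{1,1}(X)$ put $\theta_\beta=[\Lambda,L_\beta]\in\bar\g$, as in \cite{HM}. It is the contraction with the class in $H^1(X,T_X)$ that corresponds to $\beta$. For $i\geq2$, the operator $\theta_{v_i}$ is a root vector for $-\varepsilon_1+\varepsilon_i$. For $\gamma\in H^{1,1}(X)$ we have $\theta_\beta\gamma=c\,q(\beta,\gamma)\bar\sigma$ with a constant $c\neq0$.

\subsection*{Vertical subvarieties}

A \emph{Lagrangian fibration} is a surjective holomorphic map $f:X\to B$ onto a normal projective variety, with connected Lagrangian fibers. The manifold $X$ need not be projective. We write $\ell$ for the pull-back of a very ample class on $B$. It is an isotropic class.

\begin{definition}\label{essential}
Let $1\leq r\leq n$. A closed analytic subset $W\subset X$ of pure codimension $r$ is \emph{vertical} if $\dim f(W)\leq n-r$. A vertical $W$ is \emph{essential} if there is a class $\alpha\in H^{1,1}(X)\setminus\C\ell$ such that
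\[
 q(\alpha)=q(\alpha,\ell)=0,\qquad\int_W\alpha^r(\sigma\bar\sigma)^{n-r}\neq0 .
\]
\end{definition}

The class $\bar\alpha$ has the same properties as $\alpha$. Since $q$ is Lorentzian on the real $(1,1)$-classes, we have $q(\alpha,\bar\alpha)<0$. We may therefore choose
\begin{equation}\label{cartan}
 (v_1,v_1')=(\sigma,\bar\sigma),\qquad v_2=\ell,\qquad(v_3,v_3')=(\alpha,\bar\alpha).
\end{equation}
In particular $b_2\geq6$.

\subsection*{Degeneration and monodromy}

As in \cite{Na}, a \emph{degeneration} is a flat proper map from a normal K\"ahler space to the disk, smooth over the punctured disk. We assume that the smooth fibers are irreducible symplectic and that the monodromy $T$ on their cohomology is unipotent. The latter can be arranged by a base change. We put $N=\log T$ and $N_d=N|_{H^d}$. We set $\nilp(0)=0$. The monodromy theorem gives $\nilp(N_d)\leq d$.

\section{Examples: Hilbert schemes and birational contractions}

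The first example explains the definition.

\begin{example}
Let $S\to\mathbb P^1$ be an elliptic K3 surface, and let $R$ be a component of a reducible fiber. Consider $f:\Hilb^n(S)\to\Sym^n\mathbb P^1$. Let $W$ be the closure of the set of reduced subschemes with $r$ points on $R$. Both $W$ and $f(W)$ have codimension $r$. For $\alpha\in H^{1,1}(S)$, the integral in Definition \ref{essential} can be computed on $R^r\times S^{n-r}$, and it is a positive multiple of $(\alpha\cdot R)^r$. Take $\alpha=[R]+\sqrt{-1}\,\beta$, where $\beta$ is a real $(1,1)$-class of square $-2$ orthogonal to $R$ and to the fiber. We see that $W$ is essential.
\end{example}

A birational contraction gives an essential vertical subvariety after a deformation. We use the following results.

\begin{enumerate}[(a)]
\item Let $\pi:X\to\bar X$ be a birational morphism from a projective irreducible symplectic manifold onto a normal projective variety. Then $\pi$ is semismall \cite[Lemma 2.11]{Ka}. The pull-back $\pi^*$ is injective on $H^2$, the space $U=\pi^*H^2(\bar X,\Q)$ has signature $(3,b_2(\bar X)-3)$, and $U^\perp$ is negative definite. Let $D$ be the germ of deformations of $X$ whose period lies in $U_\C$. Over $D$ the map $\pi$ extends to a map $\Pi:\mathcal X\to\bar{\mathcal X}$, where $\bar{\mathcal X}\to D$ is a locally trivial deformation of $\bar X$ \cite[\S\S3--4]{BL}.
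\item A class in the closure of the positive cone is nef if it is non-negative on all rational curves \cite{Huy}.
\item If a non-trivial line bundle on an irreducible symplectic manifold is nef and isotropic, then a power of it defines a Lagrangian fibration (\cite[Theorem 1.2]{EM}; also \cite{OA}).
\end{enumerate}

\begin{proposition}\label{fromcontr}
Let $\pi:X\to\bar X$ be as in {\rm(a)}, with $b_2(\bar X)\geq5$. Suppose that $\pi$ maps a subvariety of codimension $r\geq1$ onto a subvariety of codimension $2r$. Then a small deformation of $X$ has a Lagrangian fibration with an essential vertical subvariety of codimension $r$.
\end{proposition}

\begin{proof}
We first check that $\Pi$ itself is trivial locally over $\bar X$. Write $\bar{\mathcal X}$ locally as $V\times D$. Outside a closed subset $V'$ of codimension at least three, $V$ has only transversal Du Val singularities. There the crepant resolution of $V\times D$ is unique, so it is the product one. Hence the coordinate vector fields of $D$ lift to the complement of $\Pi^{-1}(V'\times D)$. By semismallness, this last set meets the central fiber in codimension at least two. After shrinking $D$, it has codimension at least two in $\mathcal X$. The vector fields extend across it, and their flows trivialize $\Pi$.

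Let $Z_t\subset X_t$ be the locus where the fibers of $\pi_t$ have local dimension at least $r$. By semismallness and local triviality, its codimension is at least $r$. Let $W_t$ be the union of its components of codimension $r$. It is not empty by assumption, its class $[W]$ does not depend on $t$, and $\dim\pi_t(W_t)\leq2n-2r$. The classes in $U_\C$ are pulled back from $\bar X_t$. So
\begin{equation}\label{dimension}
 u_1\cdots u_{2n-2r+1}\cdot[W]=0\qquad(u_i\in U_\C).
\end{equation}

The form $\sigma_t^{n-r+1}$ vanishes on the smooth part of $W_t$. For $r=1$ this holds for degree reasons. For $r\geq2$ it follows from $\int_{W_t}(\sigma_t\bar\sigma_t)^{n-r+1}\omega^{r-2}=0$, where $\omega$ is a K\"ahler class. The periods $\sigma_t$ fill an open subset of the quadric $\{q=0\}\subset\mathbb P(U_\C)$, which is irreducible. Thus
\begin{equation}\label{isotropic}
 u^{n-r+1}\cdot[W]=0\qquad\text{for every isotropic }u\in U_\C .
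\end{equation}

By Meyer's theorem $U$ is isotropic over $\Q$, so its rational isotropic vectors are dense among the real ones. Some non-zero real isotropic vector of $U_\R$ has type $(1,1)$ on $X$. We can therefore find a non-zero rational isotropic $\ell\in U$ which has type $(1,1)$ along a non-empty hypersurface of $D$. At a very general point $t$ of this hypersurface, $\NS(X_t)_\Q=\Q\ell\oplus U^\perp$. Then $\ell$ has degree zero on every curve of $X_t$. By (b) and (c), after changing its sign and scaling it, $\ell$ is the class of a Lagrangian fibration $f$. By \eqref{isotropic} we have $\dim f(W_t)\leq n-r$.

It remains to find $\alpha$. Write a K\"ahler class on $X_t$ as $\omega=\beta+u$, with $\beta\in U_\R^\perp$ and $u\in U_\R$. A symplectic form has rank at least $2n-2r$ on a subspace of codimension $r$. Together with \eqref{dimension}, this gives
\[
 \int_{W_t}\beta^r(\sigma_t\bar\sigma_t)^{n-r}=\int_{W_t}\omega^r(\sigma_t\bar\sigma_t)^{n-r}>0 .
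\]
In particular $q(\beta)<0$. Since $\dim U\geq5$, there is a real $(1,1)$-class $\beta'\in U_\R\cap\ell^\perp$ with $q(\beta')=q(\beta)$. By \eqref{dimension} again, $\alpha=\beta+\sqrt{-1}\,\beta'$ satisfies Definition \ref{essential}.
\end{proof}

\begin{example}\label{known}
The Hilbert--Chow morphisms of $\Hilb^n(S)$ and of $\Kum^n(A)$ satisfy the hypothesis for $1\leq r\leq n-1$: take the subschemes with a point of multiplicity at least $r+1$. O'Grady's ten-dimensional resolution \cite{OG} has three-dimensional fibers over a fourfold, so it satisfies the hypothesis for $r=3$.
\end{example}

\section{Vertical subvarieties and highest weights}

Throughout this section $W\subset X$ is an essential vertical subvariety of codimension $r$, and we use the coordinates \eqref{cartan}.

\begin{lemma}\label{support}
$L_\ell^{\,n+1-r}\circ\rho\circ L_{[W]}=0$ on $H^*(X)$.
\end{lemma}

\begin{proof}
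Put $k=n+1-r$, and embed $B$ in a projective space by the very ample class that defines $\ell$. A general linear subspace of codimension $k$ misses $f(W)$. Averaging its translates by projective transformations close to the identity gives a smooth closed $(k,k)$-form whose support misses $f(W)$. Its pull-back $\phi$ to $X$ represents $\ell^k$ and vanishes near $W$.

Represent a class $x\in H^{p,q}(X)$ by a smooth $\bar\partial$-closed form. Then $L_{[W]}x$ is represented in Dolbeault cohomology by the current $\delta_W\wedge x$, which is supported on $W$. Since $\rho$ is a holomorphic bundle automorphism, it acts on currents, commutes with $\bar\partial$, and preserves supports. So $L_\ell^k\rho L_{[W]}x$ is represented by $\phi\wedge\rho(\delta_W\wedge x)=0$.
\end{proof}

The class $[W]$ need not lie in the subalgebra generated by $H^2(X)$. Its extreme component does, and this is all we need.

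\begin{proposition}\label{relation}
Let $e_1,e_2\in\g$ be root vectors for $\varepsilon_0+\varepsilon_2$ and $-\varepsilon_1-\varepsilon_3$. Then $e_1^{\,n+1-r}e_2^{\,r}=0$ on $H^*(X)$.
\end{proposition}

\begin{proof}
Put
\[
 I=\{w\in H^{2r}(X)\mid L_\ell^{\,n+1-r}\rho L_w=0\}.
\]
The derivation $D_3$ commutes with $L_\ell$, $L_\sigma$ and $\Lambda$, and $[D_3,L_w]=L_{D_3w}$. So $I$ is stable under $D_3$. By Lemma \ref{support}, it contains all the $D_3$-eigencomponents of $[W]$.

Let $w$ be the component of eigenvalue $-r$. The class $\alpha^r(\sigma\bar\sigma)^{n-r}$ has eigenvalue $r$, so
\[
 \int_Xw\,\alpha^r(\sigma\bar\sigma)^{n-r}=\int_W\alpha^r(\sigma\bar\sigma)^{n-r}\neq0 .
\]
The Weyl group of $\bar\g$ exchanges $D_3$ with $D_1$. The $(-r)$-eigenspace of $D_1$ on $H^{2r}(X)$ is the line $H^{0,2r}(X)$. Hence the $(-r)$-eigenspace of $D_3$ is also a line, spanned by $\bar\alpha^r$. It follows that $\bar\alpha^r\in I$, that is,
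\[
 L_\ell^{\,n+1-r}\,(\rho L_{\bar\alpha}\rho^{-1})^r=0 .
\]
Here $L_\ell$ is a root vector for $\varepsilon_0+\varepsilon_2$. The reflection in $\varepsilon_0+\varepsilon_1$ sends the root $\varepsilon_0-\varepsilon_3$ of $L_{\bar\alpha}$ to $-\varepsilon_1-\varepsilon_3$.
\end{proof}

\begin{theorem}\label{weights}
Put $s=\min\{r,n+1-r\}$. Every irreducible summand $V_\mu\subset H^*(X)$ satisfies
\[
 \mu_0+\mu_1+\mu_2+\mu_3\leq n\qquad\text{or}\qquad\mu_0+\mu_1\leq n-s .
\]
\end{theorem}

\begin{proof}
Put $m=\mu_0+\mu_1+\mu_2+\mu_3$. The numbers $\mu_0+\mu_1$ and $\mu_2+\mu_3$ are integers. If both inequalities fail, then
\begin{equation}\label{fail}
 m\geq n+1,\qquad\mu_0+\mu_1\geq\max\{r,\ n+1-r\}.
\end{equation}
Exchanging $\alpha$ and $\bar\alpha$ if necessary, we may assume that the highest weight begins with $(\mu_0,\mu_1,\mu_2,\mu_3)$. This step matters only when $b_2=6$.

The roots $\varepsilon_i-\varepsilon_k$ with $0\leq i,k\leq3$ define a subalgebra $\mathfrak{sl}_4$. The highest weight vector generates an irreducible $\mathfrak{sl}_4$-module, all of whose weights satisfy $\lambda_0+\lambda_1+\lambda_2+\lambda_3=m$. Any two of these weights are joined by a chain of weights differing by roots, and such a root changes $\lambda_0+\lambda_2$ by at most one. So $\lambda_0+\lambda_2$ takes every integer value from $\mu_2+\mu_3$ to $\mu_0+\mu_1$. By \eqref{fail} there is a weight with
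\[
 \lambda_0+\lambda_2=\max\{n+1-r,\ \mu_2+\mu_3\},
\]
and for this weight $\lambda_1+\lambda_3\geq\min\{r,\mu_0+\mu_1\}=r$. Changing the signs of $\lambda_1$ and $\lambda_3$, we obtain a weight of $V_\mu$ with
\[
 \lambda_0+\lambda_2\geq n+1-r,\qquad-\lambda_1-\lambda_3\geq r .
\]

The root subalgebras containing $e_1$ and $e_2$ are commuting copies of $\mathfrak{sl}_2$. The weight just found shows that $V_\mu$ contains $\Sym^a\C^2\otimes\Sym^b\C^2$ with $a\geq n+1-r$ and $b\geq r$. On this submodule $e_1^{\,n+1-r}e_2^{\,r}\neq0$, against Proposition \ref{relation}.
\end{proof}

\begin{remark}
If $s\geq n/2$, the second alternative implies the first. When $b_2$ is $6$ or $7$, the algebra $\g$ has rank four. In these cases an essential vertical subvariety of codimension $\lceil n/2\rceil$ gives the whole of \cite[Conjecture 1.19]{GKLR}, which predicts $\sum_i\mu_i\leq n$.
\end{remark}

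\section{Highest weights next to the edge of the Hodge diamond}

In this section $X$ is any irreducible symplectic manifold with $n\geq2$ and $b_2\geq5$. We prove the following.

\begin{proposition}\label{next}
If $V_\mu\subset H^*(X)$ satisfies $\mu_0+\mu_1=n-1$, then
\[
 n\leq8(g+1)(g+2),\qquad\text{where }g=\mu_0-\mu_2 .
\]
\end{proposition}

We need the Hodge theory of tensor bundles, a special case of Verbitsky's results on hyperholomorphic bundles \cite{V2}. Fix a hyperk\"ahler metric. Its holonomy group is $Sp(n)$. A unitary representation $F$ of $Sp(n)$ defines a Hermitian holomorphic bundle, which we also call $F$. Let $X_a$ be an orthonormal basis of $\mathfrak{sp}(n)$. The Lichnerowicz formula on $\Lambda^{0,k}\otimes F$ has the form
\[
 2\Delta_{\bar\partial}=\nabla^*\nabla+\sum R^{ab}X_a\otimes X_b
\]
with real coefficients $R^{ab}$. So the Laplacian commutes with $\varphi\otimes\psi$ whenever $\varphi$ and $\psi$ are equivariant and both linear or both antilinear. It follows that $H^0(X,F)$ is the space of invariants of $F$. It also follows that $L_{\bar\sigma}$ and its adjoint preserve harmonic forms, so that
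\begin{equation}\label{HL}
 \bar\sigma^{n-2}:H^2(X,F)\longrightarrow H^{2n-2}(X,F)\quad\text{is injective.}
\end{equation}

Let $\J$ be the antilinear quaternionic structure of $\Lambda^{0,1}$, so that $\J^2=-1$. We scale $\sigma$ so that $\bar\sigma=\sum_{i=1}^n\zeta_i\wedge\J\zeta_i$ for a unitary frame $(\zeta_i,\J\zeta_i)$. Extend $\J$ multiplicatively to $\Lambda^{0,*}$, and tensor it with the antilinear isomorphism $F\to F^*$. Then $\J$ commutes with the harmonic projection. For $F$-valued $(0,2)$-forms put
\[
 Q(y,z)=\int_X\tr(y\wedge\J z)\wedge\bar\sigma^{n-2}\wedge\sigma^n ,
\]
where $\tr$ pairs $F$ with $F^*$. Pointwise, this form is negative definite on $\bar\sigma$-primitive forms. By Schur's lemma it is enough to check this on $\zeta_1\wedge\zeta_2$.

If $y$ and $\J y$ are $\bar\partial$-closed, then $Q(y,y)$ does not change when $y$ is replaced by its harmonic part. If $F$ has no invariants, that harmonic part is primitive. Hence, under these two conditions,
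\begin{equation}\label{index}
 Q(y,y)\leq0,\quad\text{with equality only if $y$ is $\bar\partial$-exact.}
\end{equation}

Now let $V_\mu$ be as in the proposition. Put
\[
 \delta=\mu_0-\mu_1,\qquad t=\mu_1-\mu_2,\qquad p=n-\delta,
\]
so that $g=\delta+t$. Take $(v_1,v_1')=(\sigma,\bar\sigma)$ and write $(v_2,v_2')=(\ell,\eta)$. No fibration is involved here. Let $x\in V_\mu$ be an extremal weight vector whose weight begins with $(-\mu_0,\mu_1,\mu_2)$. It has type $(p,1)$. An extremal weight lies at an end of each of its root strings, so
\begin{equation}\label{strings}
 \Lambda x=0,\qquad L_\ell^{\,g+1}x=0,\qquad\theta_\ell^{\,t+1}x=0 .
\end{equation}
Thus $x\in H^1(X,P)$, where $P=\ker\Lambda\subset\Omega_X^p$ corresponds to the $p$-th fundamental representation. We represent $x$ by a harmonic form and put
\[
 \xi=x\otimes x\in A^{0,2}(P\otimes P).
\]

A constituent of $P\otimes P$ has a Young diagram $\tau$ with two columns, of lengths $n\geq a\geq b\geq0$. Here $a+b=2(p-v)$ for an integer $v=v(\tau)\geq0$. The Casimir numbers of $\tau$ and of $P$ are
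\[
 c(\tau)=a(2n+2-a)+b(2n+4-b),\qquad c(P)=p(2n+2-p).
\]
Let $\xi=\sum\xi_\tau$ be the isotypic decomposition. All the forms $\xi_\tau$ and $\J\xi_\tau$ are $\bar\partial$-closed.

\begin{lemma}\label{casimir}
There is a $\tau$ with $[\xi_\tau]\neq0$ and $c(\tau)\leq2c(P)$.
\end{lemma}

\begin{proof}
For a Hermitian endomorphism $H$ of a fiber of $P$, put $m_H=\tr(Hx\wedge\J x)$. Since $x$ has odd degree, we have pointwise
\begin{equation}\label{crossing}
 \J m_H=m_H,\qquad\tr\bigl((H\otimes H)\xi\wedge\J\xi\bigr)=-m_H\wedge m_H .
\end{equation}
For $H=1$, the form $m_1$ is $\bar\partial$-closed and $\int m_1\bar\sigma^{n-1}\sigma^n>0$. Its class in $H^2(X,\mathcal O_X)$ is therefore a non-zero multiple of $\bar\sigma$. So $Q(\xi,\xi)\neq0$, and $[\xi]\neq0$.

Put $H_a=\sqrt{-1}X_a$ and $C=\sum_aH_a\otimes H_a$. The forms $m_{H_a}$ are the components of a $\bar\partial$-closed form $m$ with values in the adjoint bundle, which has no invariants. By \eqref{crossing} and \eqref{index},
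\[
 Q(C\xi,\xi)=-Q(m,m)\geq0 .
\]
The operator $C$ acts on the $\tau$-isotypic part by a positive multiple of $c(\tau)-2c(P)$. Suppose that this number is positive for all $\tau$ with $[\xi_\tau]\neq0$. These $\tau$ are then non-trivial, and the exact components contribute nothing to $Q$. So \eqref{index} gives $Q(C\xi,\xi)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{contractions}
If $[\xi_\tau]\neq0$, then $v(\tau)\leq2t+2$.
\end{lemma}

\begin{proof}
We use the operators of skew Howe duality on
\[
 \Omega^*_X\otimes\Omega^*_X\otimes\Omega^*_X=\textstyle\bigwedge^*(\Omega_X^{\oplus3}).
\]
In a local frame, let $\psi_A^i$ and $\iota_{A,i}$ denote exterior and interior multiplication in the $A$-th factor. Put
\[
 E=\sum\psi_1^i\,\iota_{3,i},\qquad\Lambda_{AB}=\sum\sigma^{ik}\iota_{A,i}\,\iota_{B,k}.
\]
These are global $\mathcal O_X$-linear operators. We have $[E,\Lambda_{12}]=-\Lambda_{32}$, and this operator commutes with both $E$ and $\Lambda_{12}$.

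Put $k=2t+3$. We may assume $k\leq p$. We claim that the class $z=\Lambda_{12}^k[\xi]$ vanishes. Put $M=\delta+k-2=g+t+1$. By the commutation relations, $E^M(z\otimes\ell^{n-2})$ is a linear combination of the classes
\[
 \Lambda_{12}^{k-i}\bigl(L_\ell^{M-i}x\otimes\theta_\ell^{\,i}x\otimes\ell^{\,n-2-M}\bigr).
\]
In each term either $i\geq t+1$ or $M-i\geq g+1$, so all terms vanish by \eqref{strings}.

The operator $E$ belongs to an $\mathfrak{sl}_2$-triple whose weight is the degree in the first factor minus the degree in the third. The class $z\otimes\ell^{n-2}$ has weight $(p-k)-(n-2)=-M$, and $E^M$ is injective in this weight. Hence $z\otimes\ell^{n-2}=0$. Applying $\theta_\eta^{\,n-2}$ to the third factor gives $z\cdot\bar\sigma^{n-2}=0$. So $z=0$ by \eqref{HL}.

Finally, $\Lambda_{12}$ preserves primitivity in each factor. Its kernel on a product of two primitive parts consists of the traceless tensors, whose constituents have as many boxes as the tensor degree. So $\Lambda_{12}^k$ is a split injection on the sum of the constituents of $P\otimes P$ with $v(\tau)\geq k$. Thus $[\xi_\tau]=0$ for these $\tau$.
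\end{proof}

\begin{proof}[Proof of Proposition \ref{next}]
Take $\tau$ from Lemma \ref{casimir}. Write $a=p-v+u$ and $b=p-v-u$, and put $w=\delta+v$. Since $a\leq n$, we have $0\leq u\leq w$. A direct computation gives
\[
 0\geq\tfrac12\bigl(c(\tau)-2c(P)\bigr)=b-u^2-v^2-2v(\delta+1).
\]
Since $b=n-\delta-v-u$, this says
\[
 n\leq\delta+3v+u+u^2+v^2+2v\delta\leq2w^2+4w .
\]
By Lemma \ref{contractions}, $w\leq\delta+2t+2\leq2g+2$. The proposition follows.
\end{proof}

\section{Monodromy of a degeneration}

We come back to the following question.

\begin{conjecture}[Nagai \cite{Na}]\label{conj}
For every degeneration and every $k\leq n$, we have $\nilp(N_{2k})=k\cdot\nilp(N_2)$.
\end{conjecture}

Our partial answers are these.

\begin{theorem}\label{main}
Consider a degeneration of irreducible symplectic $2n$-folds. Suppose that some deformation of a smooth fiber has a Lagrangian fibration with an essential vertical subvariety of codimension $r$. Put $s=\min\{r,n+1-r\}$.
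\begin{enumerate}[(i)]
\item If $\nilp(N_2)=1$, then for $d\leq2n$,
\[
 \nilp(N_d)\leq\max\bigl\{\lfloor d/2\rfloor,\ \min\{d-2s,\ n-s\}\bigr\}.
\]
\item Conjecture \ref{conj} holds for $k\leq2s$ and for $k\geq n-s$. It holds for all $k\leq n$ if $(n-1)/3\leq r\leq(2n+4)/3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{uncond}
Consider any degeneration with $\nilp(N_2)=1$. If $e=|d-n-1|$ satisfies $8(e+1)(e+2)<n$, then $\nilp(N_d)\leq\min\{d-3,\ n-2\}$.
\end{theorem}

The passage from weights to monodromy is due to Soldatenkov \cite{So} and to Green, Kim, Laza and Robles \cite{GKLR}. We include a short argument. Let $X$ be a smooth fiber.

\begin{lemma}\label{llv}
The operator $N$ belongs to $\bar\g$. If $\nilp(N_2)=1$, then $b_2\geq5$, and $\nilp(N_d)$ is the maximum of $\lambda_1+\lambda_2$ over the weights of $H^d(X)$, whenever this space is not zero.
\end{lemma}

\begin{proof}
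Let $N'\in\bar\g$ restrict to $N_2$. The ring automorphism $T$ normalizes $\bar\g$ and commutes with $N_2$, so it commutes with $N'$. Then $T\exp(-N')$ is a real unipotent ring automorphism acting trivially on $H^2(X)$. It commutes with $\g$, so it preserves the Hodge and Lefschetz decompositions, and hence the Hodge metric. A unipotent isometry of a definite form is the identity. Thus $N=N'$.

If $\nilp(N_2)=1$, the image of $N_2$ is a real isotropic subspace of even dimension. Since $q$ has signature $(3,b_2-3)$, this image is a plane and $b_2\geq5$. Take $v_1,v_2$ to be a basis of it. Then $N$ is a root vector for $\varepsilon_1+\varepsilon_2$, and the assertion follows from the representation theory of $\mathfrak{sl}_2$.
\end{proof}

We also record a consequence of \eqref{hull}. Let $\lambda$ be a weight of $V_\mu\cap H^d(X)$ with $d\leq2n$, so that $|\lambda_0|=n-d/2$. Then
\begin{equation}\label{three}
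 \lambda_1+\lambda_2\leq\mu_0+\mu_1+\mu_2-n+d/2 .
\end{equation}
If $\mu_0+\mu_1\leq n-s$, then each of $\lambda_1$ and $\lambda_2$ is at most $n-s-|\lambda_0|=d/2-s$. So in that case
\begin{equation}\label{two}
 \lambda_1+\lambda_2\leq\min\{d-2s,\ n-s\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The highest weights are deformation invariants, so Theorem \ref{weights} applies to $X$. In its first alternative, \eqref{three} gives $\lambda_1+\lambda_2\leq d/2$. In the second we have \eqref{two}. Now (i) follows from Lemma \ref{llv}.

For (ii), the inclusion $\Sym^kH^2(X)\subset H^{2k}(X)$ gives $\nilp(N_{2k})\geq k\cdot\nilp(N_2)$, as observed in \cite{Na}. If $N_2=0$, then $N=0$ by Lemma \ref{llv}. If $\nilp(N_2)=2$, the opposite inequality is the monodromy theorem. If $\nilp(N_2)=1$, it follows from (i) as soon as $2k-2s\leq k$ or $n-s\leq k$. These two ranges cover all $k$ when $n\leq3s+1$, which is the stated condition on $r$.
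\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
The hypothesis gives $4<d<2n-2$. Suppose that a weight of $V_\mu\cap H^d(X)$ has
\[
 \lambda_1+\lambda_2\geq\min\{d-2,\ n-1\}.
\]
This number exceeds $d/2$, so $\mu\neq(n,0,\dots,0)$ by \eqref{three}. By \eqref{edge}, and by \eqref{two} with $s=2$, we must have $\mu_0+\mu_1=n-1$. Then \eqref{three} gives
\[
 \mu_2\geq\min\{d/2-1,\ n-d/2\}=\frac{n-1-e}2 .
\]
Hence $\mu_0-\mu_2\leq n-1-2\mu_2\leq e$, which contradicts Proposition \ref{next}.
\end{proof}

\begin{corollary}\label{contr}
Let $\pi:X\to\bar X$ be a birational morphism from a projective irreducible symplectic $2n$-fold onto a normal projective variety with $b_2(\bar X)\geq5$. Suppose that $\pi$ maps a subvariety of codimension $r\geq1$ onto one of codimension $2r$, where $(n-1)/3\leq r\leq(2n+4)/3$. Then Conjecture \ref{conj} holds for every degeneration whose smooth fibers are deformation equivalent to $X$.
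\end{corollary}

\begin{proof}
Combine Proposition \ref{fromcontr} with Theorem \ref{main}.
\end{proof}

If $\pi$ has relative Picard number one, the condition on $b_2(\bar X)$ says that $b_2(X)\geq6$. For the manifolds of Example \ref{known} the conclusion is already in \cite{GKLR}. The proof above does not use their Betti numbers, their Hodge numbers, or their description as moduli spaces. For $b_2\geq6$ it reduces the conjecture to finding one subvariety on one member of each deformation type. We leave that existence problem open, as well as the case $b_2=5$.

\end{document}
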